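\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,microtype,tikz}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\plat}[1]{\left[#1\right]}
\tikzset{over/.style={preaction={draw=white,line width=5pt}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Conway knot and the Borromean rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $7$-fold cyclic branched cover of the Conway knot is $(-1)$-surgery on an algebraically split link containing the Borromean rings. By Donaldson's diagonalisation theorem, it follows that the Conway knot has infinite concordance order. The proof uses no Khovanov or Floer homology and no computer calculation.
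\end{abstract}
\maketitle

\section{Introduction}

A knot $K\subset S^3$ is called \emph{slice} when it is the boundary of a smooth, properly embedded disk in~$B^4$. Connected sum makes the set of knots modulo slice knots into the \emph{concordance group}~$\CC$. Thus $K$ has \emph{infinite concordance order} precisely when none of the connected sums $K^{\#n}$, $n\geq 1$, is slice. This note gives a short proof of the following theorem of Donatone, Kegel, Lewark and Tru\"ol~\cite{DKLT}.

\begin{theorem}\label{thm:main}
The Conway knot $C$ has infinite order in~$\CC$.
\end{theorem}

Piccirillo~\cite{Pic} showed that $C$ is not slice by computing the Rasmussen invariant of another knot with the same $0$-trace. The proof of Theorem~\ref{thm:main} in~\cite{DKLT} combines her computation with a satellite construction and with the adjunction inequality for the Rasmussen invariant. Golla and Pinz\'on-Caicedo~\cite{GP} found an independent proof. They lift an unknotting curve of $C$ to the $4$-fold branched cover, blow down two of the lifts, and compute the $\tau$ invariant of one of the resulting knots. From this they deduce that the cover has a non-zero Heegaard Floer correction term. More recently, Grlj~\cite{Grlj} reproved that $C$ is not slice using operations on Khovanov homology. Each of these arguments depends on a computer calculation.

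We follow Golla and Pinz\'on-Caicedo in lifting an unknotting curve, but we pass to a cover of higher degree. There the lifts have more room, and three of them form a familiar link. Write $\Sigma_q(K)$ for the $q$-fold cyclic cover of $S^3$ branched along~$K$. Recall that a link is \emph{algebraically split} if all its pairwise linking numbers vanish. Mirroring does not affect concordance order, so we are free to choose the chirality of~$C$; we do so in Section~\ref{sec:lift}.

\begin{theorem}\label{thm:borromean}
For every $q\geq 6$, the manifold $\Sigma_q(C)$ is obtained by $(-1)$-surgery on all components of an algebraically split link in $S^3$ that has the Borromean rings as a sublink.
\end{theorem}

Surgery on the Borromean rings gives the Poincar\'e sphere, which bounds the $E_8$ plumbing. This leads to the following obstruction.

\begin{prop}\label{prop:obstruction}
Let $K$ be a knot and $q$ a prime. Suppose that $\Sigma_q(K)$ is obtained by $(-1)$-surgery on all components of an algebraically split link in $S^3$ that has the Borromean rings as a sublink. Then $K$ has infinite concordance order.
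\end{prop}

Theorem~\ref{thm:main} is the case $q=7$ of these two statements. The only deep input is Donaldson's theorem. The proof of Theorem~\ref{thm:borromean} consists of a flype, a projection to a cylinder, and a few identities between braids.

The argument for Proposition~\ref{prop:obstruction} is classical. Applying Donaldson's theorem to definite manifolds bounded by branched covers, in order to prove that knots have infinite order, goes back at least to Cochran and Gompf~\cite{CoG}. Related results, in which triple linking numbers force non-zero correction terms, are due to Gorsky, Lidman, Liu and Moore~\cite{GLLM}. The new ingredient here is the Borromean sublink in Theorem~\ref{thm:borromean}.

\subsection*{Organisation}
Section~\ref{sec:obstruction} contains the proof of Proposition~\ref{prop:obstruction}. In Section~\ref{sec:lift} we draw the lifts of an unknotting curve of~$C$. In Section~\ref{sec:borromean} we find the Borromean rings among them and prove Theorems~\ref{thm:borromean} and~\ref{thm:main}.

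\section{Branched covers, definite manifolds, and non-sliceness}\label{sec:obstruction}

All manifolds are smooth and oriented. For a compact $4$-manifold~$X$, let $Q_X$ be the intersection form on $H_2(X;\Z)/\mathrm{torsion}$. We write $-E_8$ for the negative definite even unimodular form of rank~$8$. We quote three results.

\begin{enumerate}
\item[(a)] If $N$ is a closed $4$-manifold and $Q_N$ is negative definite, then $Q_N$ is diagonalisable over~$\Z$ \cite[Theorem~1]{Don}. No assumption on $\pi_1(N)$ is needed.
\item[(b)] If $q$ is prime, the $q$-fold cyclic cover of $B^4$ branched along a slice disk is a rational homology ball \cite[Lemma~2]{CaG}.
\item[(c)] Surgery with coefficient $-1$ on all three components of the Borromean rings gives the Poincar\'e homology sphere, oriented as the boundary of the plumbing with intersection form~$-E_8$; see \cite{KS}.
\end{enumerate}

By (a), the form of a closed negative definite $4$-manifold cannot have $-E_8$ as an orthogonal summand. Indeed, such a form is spanned by vectors of square~$-1$. Each of these lies in one summand of any orthogonal splitting, and $-E_8$ contains none. This also confirms the orientation in~(c): with the opposite one, the plumbing and the trace of the surgery would glue to a closed manifold with form $-E_8\oplus\langle-1\rangle^{\oplus3}$.

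\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Attach $(-1)$-framed $2$-handles to $B^4$ along the given link. The result $W$ has $Q_W=\langle-1\rangle\oplus\dots\oplus\langle-1\rangle$, and its boundary $Y=\Sigma_q(K)$ is an integral homology sphere. Write $W=W_0\cup W_1$, where $W_0$ consists of $B^4$ and the three handles attached along the Borromean rings. By~(c), $\partial W_0$ is the Poincar\'e sphere. Hence $Q_W=Q_{W_0}\oplus Q_{W_1}$, and $Q_{W_1}$ is negative definite. Replacing $W_0$ by the plumbing from~(c) gives a $4$-manifold $X$ with
\[
\partial X=Y\qquad\text{and}\qquad Q_X=-E_8\oplus Q_{W_1}.
\]

Suppose that $K^{\#n}$ is slice for some $n\geq1$. By~(b), $\Sigma_q(K^{\#n})=Y^{\#n}$ bounds a rational homology ball~$Z$. Glue $-Z$ to the boundary connected sum of $n$ copies of~$X$. The gluing is along an integral homology sphere and $H_2(Z;\Z)$ is finite, so the resulting closed manifold has intersection form $Q_X^{\oplus n}$. This form is negative definite and has $-E_8$ as an orthogonal summand, which is impossible.
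\end{proof}

\section{Lifting an unknotting curve}\label{sec:lift}

We write $S^3=B_+\cup(S^2\times[-1,1])\cup B_-$, where $B_\pm$ are balls and $S^2=\R^2\cup\{\infty\}$. In diagrams, the first coordinate $x$ of $\R^2$ points to the right, the second coordinate $y$ points away from the reader, and $z\in[-1,1]$ is the height. Braids are read from top to bottom. In the generator~$\sigma_i$, the strand moving from position $i+1$ to position $i$ passes in front.

Let $T_{ij}$ be the positive full twist on the strands $i,i+1,\dots,j$. A full twist is obtained by taking an outermost strand once round the others and then giving the others a full twist. In particular,
\begin{equation}\label{eq:twists}
T_{35}=\sigma_4\sigma_3^2\sigma_4\cdot\sigma_3^2,\qquad
T_{24}=\sigma_2\sigma_3^2\sigma_2\cdot\sigma_3^2,\qquad
T_{14}=\sigma_1\sigma_2\sigma_3^2\sigma_2\sigma_1\cdot T_{24}.
\end{equation}
On a sphere with $m$ marked points, $T_{1k}$ and $T_{k+1,m}$ are the same Dehn twist, namely the twist along the circle separating the first $k$ points from the rest. So in an $m$-strand braid in $S^2\times I$ we may replace one by the other. We call this the \emph{sphere move}. It is realised by a diffeomorphism of $S^2\times I$ that rotates the level spheres through a full turn and is the identity on the boundary.

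We use the description of the Conway knot from \cite[Section~1.1]{OS}, where it is called~$C_{2,1}$; see also \cite[Figure~2]{GP}. In the pretzel diagram with columns $3,-2,-3,2$, two arcs join the top of the first pair of columns to the top of the second pair. Delete these arcs and cap off each pair separately, obtaining a knot~$A$. Inserting a full twist between the two new caps gives~$C$. We turn the second pair of columns through $180^\circ$ in the plane, so that it lies below the first, and obtain Figure~\ref{fig:conway}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.95]
\draw[red] (0,1.95) arc[start angle=90,end angle=0,radius=0.18] -- (0.18,-1.77) arc[start angle=0,end angle=-90,radius=0.18];
\foreach \s in {1,-1}{
  \draw[over] (-0.6,\s*1.25) .. controls (-0.6,\s*1.65) and (0.6,\s*1.65) .. (0.6,\s*1.25);
  \draw[over] (-0.6,\s*0.55) .. controls (-0.6,\s*0.15) and (0.6,\s*0.15) .. (0.6,\s*0.55);
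  \draw (-1.1,\s*1.7) .. controls (-1.1,\s*2.7) and (1.1,\s*2.7) .. (1.1,\s*1.7);
  \draw (\s*1.1,-1.7) -- (\s*1.1,1.7);
}
\draw[red,over] (0,1.95) arc[start angle=90,end angle=180,radius=0.18] -- (-0.18,-1.77) arc[start angle=180,end angle=270,radius=0.18];
\foreach \a/\b/\n in {-0.85/0.9/3, 0.85/0.9/-2, -0.85/-0.9/2, 0.85/-0.9/-3}{
  \draw[fill=white] (\a-0.45,\b-0.35) rectangle (\a+0.45,\b+0.35);
  \node at (\a,\b) {$\n$};
}
\node[red] at (0.42,1.9) {$\gamma$};
\node at (-1.5,0) {$A_1$};
\node at (1.5,0) {$A_2$};
\end{tikzpicture}
\caption{The link $A\cup\gamma$. The boxes contain vertical half twists. The curve $\gamma$ bounds a disk $D$, passing through infinity, which meets $A$ only in the outer cap and the outer cup. A full twist along $D$ turns $A$ into the Conway knot.}
\label{fig:conway}
\end{figure}

Here is the same figure in coordinates. Let $P(r,s)$ be the $2$-string tangle obtained from the $4$-braid $\sigma_1^r\sigma_3^s$ by joining the two middle strands at the top and at the bottom. Place $P(3,-2)$ in $S^2\times[0,1]$ and $P(2,-3)$ in $S^2\times[-1,0]$. Together they form two arcs $A_1$ and~$A_2$, with ends over $(-1,0)$ and $(1,0)$ respectively. Trivial arcs in $B_\pm$ complete $A_1\cup A_2$ to~$A$.

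Let $E\subset S^2$ be the circle $\{x=0\}\cup\{\infty\}$, and let $J\subset E$ be a short interval centred at~$\infty$. Consider the band
\[
e=J\times[-1,1].
\]
The disk $D$ is the union of $e$ and the two standard disks in $B_\pm$ bounded by $E\times\{\pm1\}$. Thus $\gamma=\partial D$ consists of the two long edges of~$e$ and the two arcs $(E\setminus J)\times\{\pm1\}$. We let $C$ be the image of $A$ under $(-1)$-surgery on~$\gamma$.

The point reflection $\iota(x,y,z)=(-x,-y,-z)$ turns a diagram through $180^\circ$ and changes all its crossings. It therefore exchanges $P(3,-2)$ and $P(2,-3)$, exchanges $A_1$ and~$A_2$, and preserves~$e$. In particular, $(+1)$-surgery on $\gamma$ gives the mirror image of~$C$.

We now describe the link that will turn out to be the preimage of~$\gamma$.

\begin{definition}\label{def:link}
Let $q\geq3$. On a standard cylinder in~$S^3$, viewed from outside, draw $q$ flat bands $e_i$, $i\in\Z/q$, numbered from left to right and running from the top of the cylinder to the bottom. Each pair of neighbours $e_i,e_{i+1}$ passes downwards through two boxes $u_i$ and~$v_i$, with $e_i$ on the left. The box $u_i$ contains a positive full twist on the four edges of these two bands, and $v_i$ contains a negative one. There are no other crossings, and $e_i$ meets the boxes in the order
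\[
u_{i-1},\quad u_i,\quad v_{i-1},\quad v_i.
\]
Let $\gamma_i$ be the curve obtained by joining the right edge of $e_i$ to the left edge of $e_{i+1}$ at the top and at the bottom. Set $L_q=\gamma_0\cup\dots\cup\gamma_{q-1}$.
\end{definition}

If all the $u_i$ are drawn at the same height, each band has to climb between $u_{i-1}$ and~$u_i$, and likewise for the~$v_i$. However, a proper subset of consecutive bands can be drawn as a braid by staggering the boxes, as in Figure~\ref{fig:lift} below. The cyclic chain of clasps was suggested by Suzuki's almost unknotted graphs~\cite{Suz}.

\begin{lemma}\label{lem:lift}
The knot $A$ is trivial, and the preimage of $\gamma$ in $\Sigma_q(A)=S^3$ is~$L_q$.
\end{lemma}

\begin{proof}
We first work in the upper half $S^2\times[0,1]$, using diffeomorphisms that are the identity on its boundary. Until Step~3 we ignore the width of~$e$.

\emph{Step 1: straightening $A_1$ and $A_2$.}
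Draw $e$ as a vertical strand to the right of $P(3,-2)$. The upper half is then the $5$-braid $\sigma_1^3\sigma_3^{-2}$ with its second and third strands joined at the top and at the bottom. By the sphere move we may replace $\sigma_1^2=T_{12}$ by~$T_{35}$. By~\eqref{eq:twists}, this gives
\[
\sigma_1\,T_{35}\,\sigma_3^{-2}=\sigma_4\,(\sigma_1\sigma_3^2)\,\sigma_4 .
\]
The letters $\sigma_4$ do not involve the joined strands. So now $e$ passes in front of~$A_2$, forms the tangle $P(1,2)$ with~$A_1$, and returns behind~$A_2$. Flyping the single crossing of $P(1,2)$ across the other column turns $P(1,2)$ into $P(2,1)$. After this, $A_1$ and $A_2$ can be drawn as vertical lines, and $e$ makes one loop round~$A_1$, as on the left of Figure~\ref{fig:clasp}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,scale=0.9]
\draw[blue] (0.6,-1) -- (0,-1) .. controls (-0.5,-1) and (-0.7,-0.5) .. (-0.7,0);
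\draw[over] (0,-1.8) -- (0,1.8);
\draw[blue,over] (-0.7,0) .. controls (-0.7,0.5) and (-0.5,1) .. (0,1) -- (0.6,1);
\draw[blue,->] (0.6,1) .. controls (1.4,1) and (2,-0.6) .. (2,-1.8);
\draw[blue,over] (2,1.8) .. controls (2,0.6) and (1.4,-1) .. (0.6,-1);
\node at (0,2.1) {$A_1$};
\node[blue] at (2,2.1) {$e$};
\begin{scope}[xshift=6.3cm]
\draw[thin,dashed] (-1.8,-1.8) -- (-1.8,1.8);
\draw[thin,dashed] (1.8,-1.8) -- (1.8,1.8);
\draw[blue] (0.3,1.8) -- (0.3,0.6);
\draw[blue] (0.3,-0.6) .. controls (0.3,-1.2) and (1.1,-0.7) .. (1.8,0);
\draw[blue] (-1.8,0) .. controls (-1.1,0.7) and (-0.3,1.2) .. (-0.3,0.6);
\draw[blue,->] (-0.3,-0.6) -- (-0.3,-1.8);
\foreach \h in {0.6,0}{
  \draw[blue] (-0.3,\h) .. controls (-0.3,\h-0.3) and (0.3,\h-0.3) .. (0.3,\h-0.6);
  \draw[blue,over] (0.3,\h) .. controls (0.3,\h-0.3) and (-0.3,\h-0.3) .. (-0.3,\h-0.6);
}
\node[blue] at (0.3,2.1) {$e$};
\end{scope}
\end{tikzpicture}
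\caption{Left: the tangle $P(2,1)$. Right: the radial projection of $e$ to a cylinder round~$A_1$. The dashed lines are identified.}
\label{fig:clasp}
\end{figure}

\emph{Step 2: projecting to a cylinder.}
The complement of the two vertical lines is a thickening of the cylinder $E\times[0,1]$. We project $e$ to this cylinder and view it from the side of~$A_2$. Let $\theta$ be the angle round~$A_1$, equal to $0$ at the self-crossing of $e$ and increasing towards the back.

Follow $e$ downwards on the left of Figure~\ref{fig:clasp}. It first descends through the front of the self-crossing, at $\theta=-\varepsilon$ for a small $\varepsilon>0$. It then climbs along a loop close to~$A_1$, passing first behind and then in front of~$A_1$. Finally it descends through the back of the self-crossing, at $\theta=2\pi+\varepsilon$. The loop thus makes slightly more than a full turn. In the projection, its end passes under the top of the first descent, and its beginning passes under the bottom of the second descent. The initial and final parts of~$e$, which go round~$A_2$, are monotone and create no crossings.

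Hence the projection consists of one positive clasp~$\sigma^2$, as on the right of Figure~\ref{fig:clasp}. The arc $e$ enters the clasp at the top right, leaves at the bottom right, travels once round the cylinder to the right, re-enters at the top left, and leaves at the bottom left.

\emph{Step 3: the band and the lower half.}
Restore the width of~$e$. We may draw the band flat on the cylinder, with the clasp replaced by a box $u$ containing a positive full twist on four edges, at the cost of inserting some number $k$ of half twists into the band.

In the lower half, perform the $\iota$-images of all these moves. The map $\iota$ reverses $\theta$ and~$z$ and exchanges the two sides of the cylinder. So it turns the cylinder diagram through $180^\circ$ and changes all crossings. The route of $e$ described in Step~2 is invariant under this rotation. The lower half therefore shows the same picture, with a box $v$ containing a negative full twist, and with $-k$ half twists in the band. The $k$ and $-k$ half twists slide along $e$ and cancel.

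\emph{Step 4: passing to the cover.}
The knot $A$ now consists of two vertical lines joined by trivial arcs, so it is an unknot. Taking the $q$-fold branched cover unrolls the cylinder $E\times[-1,1]$ a total of $q$ times. The band $e$ lifts to bands~$e_i$. Each of them passes through the right-hand side of a lift of~$u$, then through the left-hand side of the next lift of $u$ to the right, and then does the same with two consecutive lifts of~$v$. The arcs $(E\setminus J)\times\{\pm1\}$ lift to arcs joining adjacent edges of neighbouring bands. This is the link of Definition~\ref{def:link}.
\end{proof}

The next step is the standard way of lifting a surgery description \cite[Chapter~10]{Rol}, used for $q=4$ in \cite[Proposition~2.1]{GP}.

\begin{lemma}\label{lem:surgery}
The link $L_q$ is algebraically split, and $\Sigma_q(C)$ is obtained by $(-1)$-surgery on all of its components.
\end{lemma}

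\begin{proof}
All crossings of $L_q$ lie in the boxes. The boxes $u_i$ and $v_i$ contain opposite full twists on the same four strands, so their contributions to every linking number cancel.

Since $\gamma$ has linking number zero with~$A$, the manifold $\Sigma_q(C)$ is obtained from $\Sigma_q(A)$ by surgery on~$L_q$ with the lifted framings. The preimage of $D$ is an oriented surface with boundary~$L_q$. As $L_q$ is algebraically split, this surface induces the $0$-framing on each~$\gamma_i$. So the $0$-framing of $\gamma$ lifts to the $0$-framings, and the $(-1)$-framing lifts to the $(-1)$-framings.
\end{proof}

\section{Finding the Borromean rings}\label{sec:borromean}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[thick,yscale=0.9]
\begin{scope}
\clip (-1.2,-5.05) rectangle (7.6,1.25);
\foreach \i in {-1,2,4}{
  \draw[gray,thin,rounded corners=5pt] (1.6*\i+0.2,1.1) rectangle (1.6*\i+1.4,-4.9);
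}
\foreach \i in {0,1,3}{
  \draw[red,very thick,rounded corners=5pt] (1.6*\i+0.2,1.1) rectangle (1.6*\i+1.4,-4.9);
}
\foreach \i in {-1,0,1,2,3,4}{
  \draw[fill=white,thin] (1.6*\i-0.35,-0.55*\i+0.2) rectangle (1.6*\i+1.95,-0.55*\i-0.2);
  \node at (1.6*\i+0.8,-0.55*\i) {\small$u_{\i}$};
  \draw[fill=white,thin] (1.6*\i-0.35,-0.55*\i-2.0) rectangle (1.6*\i+1.95,-0.55*\i-2.4);
  \node at (1.6*\i+0.8,-0.55*\i-2.2) {\small$v_{\i}$};
}
\end{scope}
\foreach \i in {0,1,2,3,4}{\node at (1.6*\i,1.4) {$e_{\i}$};}
\foreach \i in {0,1,3}{\node[red] at (1.6*\i+0.8,-5.25) {$\gamma_{\i}$};}
\node[gray] at (4,-5.25) {$\gamma_2$};
\end{tikzpicture}
\caption{Part of the link~$L_q$. Each $u_i$ is a positive full twist and each $v_i$ a negative one. The three thick components form the Borromean rings.}
\label{fig:lift}
\end{figure}

\begin{lemma}\label{lem:borromean}
For $q\geq6$, the sublink $\gamma_0\cup\gamma_1\cup\gamma_3$ of $L_q$ is the Borromean rings.
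\end{lemma}

\begin{proof}
The sublink uses six band edges; see Figure~\ref{fig:lift}. From left to right, they are the right edge of~$e_0$, both edges of~$e_1$, the left edge of~$e_2$, the right edge of~$e_3$, and the left edge of~$e_4$. Number them $1,\dots,6$. The boxes $u_0,u_1,u_2,u_3$ restrict to the full twists
\[
a=T_{13},\qquad b=T_{24},\qquad c=T_{45}=\sigma_4^2,\qquad d=T_{56}=\sigma_5^2,
\]
and $v_0,v_1,v_2,v_3$ restrict to their inverses. Since $q\geq6$, every other box contains at most one of the six edges and can be ignored. The sublink is therefore
\[
\plat{abcd\,a^{-1}b^{-1}c^{-1}d^{-1}},
\]
where $\plat{\beta}$ denotes the plat closure of a $6$-braid~$\beta$, with caps and cups joining the positions $(1,2)$, $(3,4)$ and $(5,6)$.

A plat closure does not change if the braid is multiplied at either end by $\sigma_1^{\pm1}$, $\sigma_3^{\pm1}$, $\sigma_5^{\pm1}$, $a^{\pm1}$ or~$b^{\pm1}$. Indeed, each of these twists the two ends of a cap or cup, either alone or together with one neighbouring strand, and is undone by sliding the cap or cup through the twist. By~\eqref{eq:twists}, the same then holds for $\sigma_2\sigma_3^2\sigma_2$. Put $\omega=\sigma_4^2\sigma_3^2\sigma_4^{-2}\sigma_3^{-2}$. Then
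\begin{align*}
\plat{abcd\,a^{-1}b^{-1}c^{-1}d^{-1}}
&=\plat{aba^{-1}\cdot cdb^{-1}c^{-1}\cdot d^{-1}} && \text{($a$ commutes with $c$, $d$)}\\
&=\plat{c\,d\,b^{-1}c^{-1}}\\
&=\plat{c\,T_{14}\,b^{-1}c^{-1}} && \text{(sphere move)}\\
&=\plat{\sigma_1\sigma_2\cdot\sigma_4^2\sigma_3^2\sigma_4^{-2}\cdot\sigma_2\sigma_1} && \text{(by \eqref{eq:twists})}\\
&=\plat{\sigma_2\,\omega\,\sigma_2^{-1}\cdot\sigma_2\sigma_3^2\sigma_2}\\
&=\plat{\sigma_2\sigma_1\,\omega\,\sigma_1^{-1}\sigma_2^{-1}} && \text{($\sigma_1$ commutes with $\omega$).}
\end{align*}
The letters $\sigma_2\sigma_1$ turn the caps $(1,2)$ and $(3,4)$ into the nested caps $(2,3)$ and $(1,4)$, and $\sigma_1^{-1}\sigma_2^{-1}$ does the same to the cups. Our link is thus the ordinary closure of~$\omega$, regarded as a braid on the three strands $3,4,5$. Finally, the braid relation gives $\sigma_4\sigma_3^2\sigma_4^{-1}=\sigma_3^{-1}\sigma_4^2\sigma_3$ and $\sigma_3\sigma_4^{-1}\sigma_3^{-1}=\sigma_4^{-1}\sigma_3^{-1}\sigma_4$. Hence
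\[
\omega=\sigma_4\sigma_3^{-1}\sigma_4^2\,(\sigma_3\sigma_4^{-1}\sigma_3^{-1})\,\sigma_3^{-1}=(\sigma_4\sigma_3^{-1})^3,
\]
whose closure is the standard diagram of the Borromean rings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borromean}]
By Lemmas~\ref{lem:surgery} and~\ref{lem:borromean}, the link $L_q$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:borromean}, Proposition~\ref{prop:obstruction} applies to $C$ with $q=7$.
\end{proof}

\begin{remark}
The Kinoshita--Terasaka knot is a slice mutant of~$C$, and one can see where the argument distinguishes the two. For that knot, the lower tangle in Figure~\ref{fig:conway} is $P(-3,2)$, the reflection of the upper tangle in a horizontal plane. The band $e_i$ then meets the boxes in the order $u_{i-1},u_i,v_i,v_{i-1}$, and the braid in Lemma~\ref{lem:borromean} becomes $abcd\,d^{-1}c^{-1}b^{-1}a^{-1}=1$.
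\end{remark}

\begin{remark}
For $n\geq1$, the generalised Conway knot $C_{2,n}$ is, up to mirroring, the image of $A$ under $(-1)$-surgery on $n$ parallel, mutually unlinked copies of~$\gamma$. These lift to $n$ zero-framed parallel copies of~$L_q$, which again form an algebraically split link containing the Borromean rings. So $C_{2,n}$ and its mirror image $C_{2,-n}$ have infinite concordance order, which recovers \cite[Theorem~1.3]{GP}.
\end{remark}

\end{document}
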